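\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand\theequation{\arabic{section}.\arabic{equation}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\erfcx}{erfcx}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Long-Time Dynamics of Nearly Resonant Fermi Gases:\\ The Fate of Broken Scale Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how a large but finite scattering length $a$ changes the free expansion of a three-dimensional Fermi gas with zero-range interactions. The results hold for any fixed number of atoms and any initial state of finite energy and size, with errors controlled uniformly over all times. Contrary to the prediction of non-perturbative dynamics in the variable $a^{-1}\ln t$, the state always stays within $O(|a|^{-1/2})$ of the scale invariant one. We obtain the leading correction to the many-body wave function in closed form, to all orders in $t/a^2$. The logarithm of perturbation theory saturates at $t\sim a^2$. The fidelity, the late-time contact and the final pair correlations are then fixed by a single number from the resonant problem. For release from an isotropic trap of frequency $\omega$ and contact $C_0$, the expansion produces $\hbar C_0/2m\omega a$ dimers at leading order when $a>0$. At the same order the final infidelity is $\hbar C_0/4m\omega|a|$ for $a<0$, and three times as large for $a>0$.
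\end{abstract}

\maketitle

\section{Introduction}

Releasing an atomic gas from its trap is the simplest way to drive it far from equilibrium. When the atoms interact strongly, even this experiment is hard to describe from first principles. The resonant Fermi gas is an exception. Its scale and conformal symmetries map the expansion onto motion in a static harmonic trap, for any number of atoms \cite{Castin,WernerCastin}. The cloud radius then follows the ballistic law, as has been observed \cite{Elliott}, and the contact \cite{Tan} decays as $1/t$ \cite{Qu}.

A real gas is never exactly at resonance. Since $1/a$ is a relevant coupling and the cloud eventually outgrows $|a|$, one may doubt that the symmetric solution survives at long times. Maki, Zhao and Zhou \cite{MZZ} addressed this question. They found that perturbation theory contains the secular term $(\lambda_0/a)\ln(t/\lambda_0^2)$, where $\lambda_0$ is the initial length scale, and they exponentiated it. They concluded that rescaled observables become non-trivial functions of this variable, however small $1/a$ is. For two atoms, and for free atoms scattering on an impurity, they predicted a log-periodic beat with a range-dependent frequency. For the interacting many-body gas the functions were left undetermined. The approach was later applied to hydrodynamic flow and entropy production \cite{MakiZhou}, and to time-dependent interactions \cite{MakiZhangZhou}.

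Other work covers neighbouring regimes. Qu, Pitaevskii and Stringari \cite{Qu} solved the two-atom expansion at resonance and at weak coupling, where they also found the probability of forming a dimer. Conformal perturbation theory gives the first correction in $1/a$ to few-body correlation functions \cite{Son}. Shortly after a quench or ramp of the interaction, the many-body dynamics has been described by two-body solutions \cite{Sykes,Qi,Sharell}. The contact has also been proposed as the input of an effective theory of shallow bound states in expanding nuclear matter \cite{Wang}. To our knowledge, there is no controlled solution for the expansion of $N$ nearly resonant atoms that reaches $t\sim a^2$, or $t\to\infty$.

Here we give such a solution. There are two main results. i) The scale invariant dynamics is stable uniformly in time. In particular, the functions of $(\lambda_0/a)\ln t$ proposed in Refs.~\cite{MZZ,MakiZhou} are constant for all bounded observables of the zero-range gas. ii) The leading departure from scale invariance is an explicit sum over pairs, which depends non-perturbatively on $t/a^2$. It yields universal formulas for the fidelity, the contact and the number of dimers. No truncation of the conformal towers is made. The essential outside input is the stability of the zero-range gas, recently proved for all particle numbers by Goto \cite{Goto}, after earlier results for $N+1$ and $2+2$ fermions \cite{MoserSeiringer}.

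Section~\ref{sec:model} defines the model and the co-moving frame, and Sec.~\ref{sec:fixed} recalls the resonant dynamics. The main results are stated in Sec.~\ref{sec:main} and applied to observables in Sec.~\ref{sec:obs}. Section~\ref{sec:two} checks them against the two-body problem, and Sec.~\ref{sec:disc} discusses their scope. The proofs are in the appendices.

\section{The Zero-Range Gas in the Co-Moving Frame}
\label{sec:model}

Consider $N=N_\uparrow+N_\downarrow$ fermions of equal mass. We set $\hbar=m=\lambda_0=1$ and write
\begin{equation}
\kappa=1/a,\qquad \sigma=t/a^2 .
\end{equation}
For an isotropic trap we take $\lambda_0=\omega^{-1/2}$; otherwise $\lambda_0$ is any fixed length. The letter $c$ denotes constants that depend at most on $N$ and may change from line to line. $\Theta$ is the step function.

Let $p=(i,j)$ label the pairs of opposite spin. Let $r_p=|\vec r_i-\vec r_j|$, and let $X_p$ collect the centre of mass of the pair and the positions of the other atoms. The interaction is the Bethe--Peierls condition
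\begin{equation}
\psi\simeq\left(\frac1{r_p}-\frac1a\right)A_p(X_p),\qquad r_p\to0 .
\label{eq:BP}
\end{equation}
The pair amplitudes $A_p=A_p[\psi]$ define the contact $C$:
\begin{equation}
K(f,f')=4\pi\sum_p\langle A_p[f],A_p[f']\rangle,\qquad K[f]=K(f,f),\qquad C=4\pi K .
\end{equation}

The energy is the standard Skornyakov--Ter-Martirosyan form $\mathcal E_a=\mathcal E_\infty-\kappa K$ \cite{FincoTeta,Goto}. We need only the following features of it. For any $\mu>0$, the states in its domain are the antisymmetric functions
\begin{equation}
f=y+G,\qquad G=\sum_pG_p,\qquad \left(-\tfrac12\nabla^2+\mu\right)G_p=4\pi A_p\,\delta(\vec r_p),
\label{eq:split}
\end{equation}
with $y$ in the Sobolev space $H^1$ and $A_p\in H^{1/2}$. On these states
\begin{equation}
\mathcal E_\infty[f]+\mu\|f\|^2=\tfrac12\|\nabla y\|^2+\mu\|y\|^2+T_\mu[A],
\label{eq:STM}
\end{equation}
where $T_\mu$ is a continuous quadratic form on $H^{1/2}$. Theorem~1.1 of Ref.~\cite{Goto} states, in our units, that
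\begin{equation}
\mathcal E_a[f]\ge-\Theta(\kappa)\,\frac{2N_\uparrow N_\downarrow}{N}\,\kappa^2\|f\|^2 .
\end{equation}
Thus $\mathcal E_\infty\ge0$, and optimizing over $\kappa>0$ gives
\begin{equation}
K[f]\le\sqrt{2N}\,\|f\|\,\mathcal E_\infty[f]^{1/2}.
\label{eq:trace}
\end{equation}
The Hamiltonian $H_a$ is the self-adjoint operator defined by the closure of $\mathcal E_a$. We denote by $\Sigma$ the space of states of finite energy and finite moment of inertia. Its squared norm is
\begin{equation}
h[f]=\mathcal E_\infty[f]+\tfrac12\Big\langle f,\sum_ir_i^2f\Big\rangle+\|f\|^2 .
\end{equation}

Let $\psi_a(t)=e^{-iH_at}\psi_0$. The co-moving wave function $\phi$ is defined by \cite{Castin,WernerCastin,MZZ}
\begin{equation}
\psi_a(\{\vec r_i\},t)=\lambda^{-3N/2}\,e^{it\sum_ir_i^2/2\lambda^2}\,\phi(\{\vec x_i\},\tau),\qquad
\vec x_i=\frac{\vec r_i}{\lambda},\quad\lambda=\sqrt{1+t^2},\quad\tau=\arctan t .
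\label{eq:lens}
\end{equation}
It obeys
\begin{equation}
i\partial_\tau\phi=\big(\tilde H-g\hat K\big)\phi,\qquad\tilde H=H_\infty+\tfrac12\sum_ix_i^2,\qquad g=\kappa\lambda ,
\label{eq:comoving}
\end{equation}
where $\hat K$ stands for the form $K$. By Eq.~(\ref{eq:trace}), the forms in Eq.~(\ref{eq:comoving}) share the domain $\Sigma$, and they depend smoothly on $\tau<\pi/2$. They therefore generate a unitary propagator whose orbits are continuous in $\Sigma$ \cite{Kisynski}. The energy changes according to the dynamic sweep theorem \cite{Tan},
\begin{equation}
\frac{d}{d\tau}\big(h[\phi]-gK[\phi]\big)=-\frac{dg}{d\tau}K[\phi].
\label{eq:sweep}
\end{equation}

\section{Dynamics at the Resonant Fixed Point}
\label{sec:fixed}

At resonance the co-moving state is $\phi^0(\tau)=e^{-i\tilde H\tau}\psi_0$. For $\psi_0\in\Sigma$ it converges in $\Sigma$, as $t\to\infty$, to
\begin{equation}
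\phi_*=e^{-i\tilde H\pi/2}\psi_0 .
\end{equation}
The laboratory contact is $C_\infty(t)=4\pi K[\phi^0]/\lambda$. Hence the limit
\begin{equation}
\mathcal C=\lim_{t\to\infty}t\,C_\infty(t)=4\pi K[\phi_*]
\label{eq:calC}
\end{equation}
exists. It has the dimension of a length. For an eigenstate of the resonant gas in an isotropic trap, with contact $C_0$, one has \cite{Qu}
\begin{equation}
C_\infty(t)=\frac{C_0}{\sqrt{1+\omega^2t^2}},\qquad\mathcal C=\frac{C_0}{\omega}.
\label{eq:eigen}
\end{equation}

\section{Dynamics near the Resonant Fixed Point}
\label{sec:main}

\subsection{Stability at All Times}

\noindent\textbf{Theorem 1.} \emph{For every $\psi_0\in\Sigma$, every $a\neq0$ and every $t\ge0$,}
\begin{equation}
\|\psi_a(t)-\psi_\infty(t)\|^2\le\frac{c}{|a|}\,h[\psi_0].
\label{eq:thm1}
\end{equation}

The coupling $g$ diverges as $\tau\to\pi/2$, so this bound is beyond the reach of perturbation theory. It holds because a zero-range interaction acts only as a boundary condition. In a co-moving time $\ell^2$, a boundary condition of any strength can affect only a layer of thickness of order $\ell$. After $t=a^2$ the remaining co-moving time is less than $\kappa^2$, and a layer of thickness $|\kappa|$ holds a probability of order $|\kappa|$. Appendix~\ref{app:short} makes this precise, and Appendix~\ref{app:bound} controls the earlier times.

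Since $\Sigma$ is dense and both evolutions are unitary, $\sup_t\|\psi_a-\psi_\infty\|\to0$ as $|a|\to\infty$ for every normalizable state. Now take this limit at fixed $a^{-1}\ln t$. Every bounded co-moving observable tends to its value in $\phi_*$, whatever the value of $a^{-1}\ln t$.

The same is true of the moment of inertia $I=\langle\sum_ir_i^2\rangle$, for a more elementary reason. The known virial relation \cite{Tan,Elliott} reads $\ddot I=4\mathcal E_a+2\kappa K[\psi_a]$. For $|\kappa|\le1$, energy conservation and Eq.~(\ref{eq:trace}) give $K[\psi_a(t)]\le c\,h[\psi_0]$. Integrating twice gives $|I_a-I_\infty|\le c|\kappa|t^2h[\psi_0]$.

\subsection{The Many-Body Wave Function}

Define the pair function
\begin{equation}
\Phi(r,t)=\frac{\sqrt{i\pi t}}{a}\;e^{it/a^2-r/a}\,\erfc\!\left(\frac{r}{2\sqrt{it}}-\frac{\sqrt{it}}{a}\right),
\label{eq:Phi}
\end{equation}
with $\sqrt i=e^{i\pi/4}$. It is the $a$-dependent part of the known two-body propagator from zero separation \cite{Scarlatti}. Its value at $r=0$ is
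\begin{equation}
\Phi_0(\sigma)=\pm\sqrt{i\pi\sigma}\;e^{i\sigma}\erfc\big(\mp\sqrt{i\sigma}\big),\qquad\pm=\sgn a .
\end{equation}
From here on, $o(\cdot)$ refers to the limit $|a|\to\infty$ at fixed $N$ and $\psi_0$. \emph{It is always uniform in $t\ge0$.}

\medskip
\noindent\textbf{Theorem 2.} \emph{For every $\psi_0\in\Sigma$,}
\begin{equation}
\Big\|\psi_a(t)-\psi_\infty(t)-\sum_pA_p[\psi_\infty(t)]\,\frac{\Phi(r_p,t)}{r_p}\Big\|=o\big(|a|^{-1/2}\big).
\label{eq:thm2}
\end{equation}
\emph{The pair amplitudes obey}
\begin{equation}
\sum_p\big\|A_p[\psi_a(t)]-\big(1+\Phi_0(\sigma)\big)A_p[\psi_\infty(t)]\big\|^2=o(1)\,\frac{1+\sigma}{\lambda}.
\label{eq:amp}
\end{equation}

For $t\gtrsim a^2$ the sum in Eq.~(\ref{eq:thm2}) has norm of order $\sqrt{\mathcal C/|a|}$. It is therefore the whole leading correction when $\mathcal C>0$. The strong many-body correlations enter only through the resonant amplitudes $A_p[\psi_\infty]$. The proof is in Appendices~\ref{app:pair} and \ref{app:wave}.

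\section{Dynamics of Observables}
\label{sec:obs}

In this section $\|\psi_0\|=1$. The formulas for the overlap and the pair counts are derived in Appendix~\ref{app:obs}.

\subsection{Overlap with the Scale Invariant State}

The overlap $S(t)=\langle\psi_\infty(t),\psi_a(t)\rangle$ is
\begin{align}
S(t)&=1+\frac{i}{4\pi a}\left[\int_0^{\min(t,a^2)}C_\infty(t')\,dt'+\mathcal C\,Z(\sigma)\right]+o(1/|a|),
\label{eq:S}\\
Z(\sigma)&=\int_0^\sigma\big[\Phi_0(s)+\Theta(s-1)\big]\frac{ds}{s}.
\end{align}
The function $Z$ is bounded, and
\begin{equation}
Z(\infty)=-\ln4-\gamma+i\pi\left(\tfrac12+\sgn a\right),
\label{eq:Zinf}
\end{equation}
where $\gamma$ is Euler's constant. The integral in Eq.~(\ref{eq:S}) is the logarithm found in Ref.~\cite{MZZ}. It stops growing at $t\sim a^2$, when its contribution is only of order $\ln|a|/|a|$. For a trap eigenstate the overlap settles, up to $o(1/|a|)$, at
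\begin{equation}
S=1+\frac{iC_0}{4\pi\omega a}\left[\ln\frac{\omega a^2}{2}-\gamma\right]-\frac{C_0}{8\omega|a|}\,(2+\sgn a).
\label{eq:Sinf}
\end{equation}

For any state, $|S-1|^2=O(\kappa^2\ln^2|\kappa|)$. The infidelity and the squared distance therefore agree to leading order:
\begin{equation}
1-|S|^2=\|\psi_a-\psi_\infty\|^2+o(1/|a|)=\frac{\mathcal C}{2\pi a}\,\mathrm{Im}\,Z(\sigma)+o(1/|a|).
\label{eq:fid}
\end{equation}
The leading term starts as $\mathcal C\sqrt{t/2\pi}/a^2$. It ends at
\begin{equation}
\frac{\mathcal C}{4|a|}\quad(a<0),\qquad\qquad\frac{3\,\mathcal C}{4a}\quad(a>0).
\end{equation}
This shows that the power of $|a|$ in Theorem~1 is optimal. It also identifies the true non-perturbative effect. A regular perturbation would give an infidelity quadratic in $1/a$. Here it is linear in $|1/a|$, with different slopes on the two sides of the resonance.

\subsection{Contact}

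Since $|\Phi_0|^2\le c\sigma$, Eq.~(\ref{eq:amp}) gives directly
\begin{equation}
C_a(t)=\big|1+\Phi_0(t/a^2)\big|^2\,C_\infty(t)+o(1)\left(\frac1{\lambda(t)}+\frac1{a^2}\right).
\label{eq:contact}
\end{equation}
The crossover factor does not depend on $N$ or on the state. For $a<0$ it falls as $1/4\sigma^2$ at large $\sigma$. The leading term of Eq.~(\ref{eq:contact}) thus connects the resonant $1/t$ law to the $1/t^3$ law found for weak coupling in Ref.~\cite{Qu}. For $a>0$ the factor grows as $4\pi\sigma$, and the contact levels off at $4\pi\mathcal C/a^2$.

\subsection{Dimers and Time-of-Flight Correlations}

Let $P(L,t)$ be the mean number of opposite-spin pairs with $r_p<L$. Below, $\lim_{t\to\infty}$ stands for any limit point; all of them obey the same formula. Pairs that remain within a fixed distance are counted by
\begin{equation}
\lim_{t\to\infty}P(L,t)=N_d\big(1-e^{-2L/|a|}\big)+o(1/|a|),\qquad N_d=\Theta(a)\,\frac{\mathcal C}{2a},
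\label{eq:Nd}
\end{equation}
uniformly in $L$. The $L$ dependence is that of the shallow dimer, so $N_d$ is the dimer yield. Each dimer has contact $8\pi/a$, which accounts for the plateau in Eq.~(\ref{eq:contact}).

A pair of relative momentum $k$ separates as $2kt$. At fixed $k|a|>0$ we find
\begin{equation}
\lim_{t\to\infty}P(2kt,t)=N_d+\frac{\mathcal C}{2\pi}\int_0^k\frac{q^2a^2}{1+q^2a^2}\,dq+o(1/|a|).
\label{eq:hole}
\end{equation}
The flat resonant distribution $\mathcal C/2\pi$ acquires a hole of width $1/|a|$. Its shape is the Watson--Migdal factor \cite{Watson}, and its absolute weight is fixed by the contact.

\subsection{Experimental Application}

The error terms are bounded linear or quadratic expressions on $\Sigma$, uniformly in $a$ and $t$ after rescaling. This has two consequences. First, $\psi_0$ may depend on $a$, provided that it converges in $\Sigma$ as $|a|\to\infty$. No quench of the interaction is therefore required. Second, by dominated convergence, Eqs.~(\ref{eq:contact})--(\ref{eq:hole}) hold for any mixture with a finite mean value of $h$. For a stationary state in an isotropic trap, including a thermal one, the yield for $a>0$ is
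\begin{equation}
N_d=\frac{\hbar\,C_0}{2m\omega a}
\end{equation}
in ordinary units. Counting molecules after release from tight micro-traps would thus measure the initial contact, with no adjustable parameter. For an anisotropic trap one uses Eq.~(\ref{eq:calC}) in place of $C_0/\omega$.

\section{Comparison with the Two-Body Problem}
\label{sec:two}

For two atoms the constants can be checked by ordinary scattering theory. The radial wave function of the resonant ground state is $u=\sqrt{K_0}\,e^{-r^2/4}$, with $K_0=\sqrt{2/\pi}$ and $\mathcal C=4\pi K_0$. For $a>0$, its squared overlap with the dimer $\sqrt{2\kappa}\,e^{-\kappa r}$ is $2\pi\kappa K_0+O(\kappa^2)$. This agrees with Eq.~(\ref{eq:Nd}).

The scattering states are $\sqrt{2/\pi}\cos(kr+\beta)$, with $\tan\beta=\kappa/k$. The cosine and sine transforms of $u$ are
\begin{equation}
u_c=\sqrt{2K_0}\,e^{-k^2},\qquad u_s=\sqrt{8K_0/\pi}\;k\int_0^1e^{-k^2(1-s^2)}ds .
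\end{equation}
The outgoing amplitude is $e^{i\beta}(u_c\cos\beta-u_s\sin\beta)$. Using $\int_0^\infty u_cu_s\,dk/k=\pi K_0/2$, one obtains
\begin{equation}
S(\infty)=\int_0^\infty u_c\,\frac{ku_c-\kappa u_s}{k-i\kappa}\,dk
=1+i\kappa K_0\left[\ln\frac{a^2}{2}-\gamma\right]-\pi K_0|\kappa|-\frac{\pi}{2}K_0\kappa+o(|\kappa|).
\end{equation}
This reproduces Eq.~(\ref{eq:Sinf}) for both signs of $a$.

\section{Discussion}
\label{sec:disc}

Equations~(\ref{eq:thm1}) and (\ref{eq:thm2}) solve the expansion of the nearly resonant gas to leading order, for all times. The relevance of $1/a$ shows up in pairs with relative momentum of order $1/|a|$. These are changed completely, but their number is only of order $\mathcal C/|a|$.

The solution also indicates why the resummation of Ref.~\cite{MZZ} gives a different answer. There, $e^{i\tilde H\tau}$ is replaced by $e^{i\tilde H\pi/2}$ in each term of the Dyson series. This is accurate for tower levels with $n(\pi/2-\tau)\ll1$. For $1\ll t\lesssim a^2$, however, the correction in Eq.~(\ref{eq:thm2}) varies on the co-moving scale $t^{-1/2}$. It is built from levels with $n(\pi/2-\tau)\sim1$. A fixed cut-off on $n$ eventually removes these levels, because it corresponds to a laboratory range that grows with the cloud.

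Our results have three limitations. They concern the zero-range model. They take $|a|\to\infty$ at fixed $N$, so they do not describe a macroscopic cloud whose radius exceeds $|a|$, as in the hydrodynamic regime of Ref.~\cite{Elliott}. Finally, we give no rate for the $o(\cdot)$ terms for a general initial state.

\appendix
\renewcommand\theequation{\Alph{section}.\arabic{equation}}

\section{Regular States}
\label{app:regular}

We call an antisymmetric function \emph{regular} if
\begin{equation}
f=y+\sum_p\frac{\chi(x_p)}{x_p}A_p(X_p),
\label{eq:regular}
\end{equation}
with the following properties. The functions $y$, $A_p$ and $\chi$ are smooth and compactly supported, and $\chi=1$ near zero. The support of $y$ meets no plane $x_p=0$. The terms of the sum have disjoint supports, and the $p$th support meets no plane other than $x_p=0$. Such a state obeys the resonant boundary condition and lies in the domain of $\tilde H$.

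Regular states are dense in $\Sigma$. Indeed, smooth compactly supported functions that avoid finitely many subspaces of codimension three are dense in $H^1$, and hence in $H^{1/2}$. Each plane meets each other plane in such a subspace. By Eq.~(\ref{eq:STM}) we may therefore assume that $A_p$ is smooth, with compact support away from these intersections.

A Fourier transform in $X_p$ gives
\begin{equation}
\hat G_p=\hat A_p\,\frac{e^{-\nu x_p}}{x_p},\qquad\nu=\sqrt{\mu+T_X},
\label{eq:Gp}
\end{equation}
where $T_X$ is the kinetic energy of the coordinates $X_p$. Thus $G_p-\chi A_p/x_p\in H^1$. We choose $\chi$ narrow enough to meet the support conditions, absorb this difference into $y$, and approximate $y$ in $H^1$ by functions supported away from the planes. Each step can be antisymmetrized. The harmonic term in $h$ is handled by a preliminary smooth cut-off at large distance.

We shall also replace $\chi$ in Eq.~(\ref{eq:regular}) by a smooth function $v$ on $[0,\infty)$, supported within the support of $\chi$. Integration by parts gives
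\begin{equation}
\mathcal E_\infty\Big[\sum_p\frac{v(x_p)}{x_p}A_p\Big]=4\pi\sum_p\Big(\|v'\|^2\|A_p\|^2+\|v\|^2\langle A_p,T_XA_p\rangle\Big),
\label{eq:radial}
\end{equation}
where the norms of $v$ are those of $L^2(0,\infty)$. If $v'(0)=-gv(0)$, the state obeys the Bethe--Peierls condition with inverse scattering length $g$. It then lies in the domain of $\tilde H-g\hat K$, which acts on it as the oscillator differential operator away from the planes.

\section{Short Intervals of Co-Moving Time}
\label{app:short}

\noindent\textbf{Lemma.} \emph{For $0<\ell\le1$ put $\|f\|_\ell^2=\ell K[f]+\ell^2h[f]$. Let $U$ be the propagator of Eq.~(\ref{eq:comoving}) over an interval of length at most $\ell^2$, for any smooth real $g(\tau)$. Then, for $f,f'\in\Sigma$,}
\begin{align}
\|\Theta(\ell-x_p)f\|&\le c\|f\|_\ell,\label{eq:La}\\
\|(U-1)f\|&\le c\|f\|_\ell,\label{eq:Lb}\\
|\langle f,(U-1)f'\rangle|&\le c\|f\|_\ell\|f'\|_\ell .\label{eq:Lc}
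\end{align}
\emph{The constants do not depend on $g$.}

\medskip
\noindent\emph{Proof.} By density we may take $f$ and $f'$ regular. As in Cook's method \cite{Cook}, we compare them with states that do not feel the interaction. We construct a smooth, compactly supported, antisymmetric $f_\ell$ that vanishes whenever some $x_p<\ell$, and such that
\begin{equation}
\|f-f_\ell\|+\ell\,h[f_\ell]^{1/2}+\ell^2\|\tilde Hf_\ell\|\le c\|f\|_\ell .
\label{eq:fl}
\end{equation}

Split $f=y+G$ as in Eq.~(\ref{eq:split}), with $\mu=\ell^{-2}$. Since $\nu\ge1/\ell$, Eq.~(\ref{eq:Gp}) gives
\begin{equation}
\|G_p\|^2\le2\pi\ell\|A_p\|^2,\qquad\|x_pG_p\|^2\le\pi\ell^3\|A_p\|^2 .
\end{equation}
Applying Eq.~(\ref{eq:STM}) to $G$ alone, and using $\mathcal E_\infty[G]\ge0$, gives $T_\mu[A]\ge\mu\|G\|^2$. Applying it to $f$ then gives
\begin{equation}
\tfrac12\|\nabla y\|^2\le\mathcal E_\infty[f]+2\mu\,\mathrm{Re}\langle y,G\rangle
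\le\mathcal E_\infty[f]+c\,\|\nabla y\|\sqrt{K[f]/\ell}.
\end{equation}
The last step uses $|\langle y,G_p\rangle|\le\|y/x_p\|\,\|x_pG_p\|$ and Hardy's inequality, $\|y/x_p\|\le c\|\nabla y\|$. It follows that
\begin{equation}
\|f-y\|+\ell\|\nabla y\|\le c\|f\|_\ell .
\end{equation}

Next multiply $y$ by $\prod_p\zeta(x_p/\ell)$, where $\zeta$ rises smoothly from $0$ to $1$ on the interval $[3,4]$. By Hardy's inequality, this changes $y$ by at most $c\ell\|\nabla y\|$ and leaves its gradient bounded by $c\|\nabla y\|$. Convolve the product with a smooth radial kernel of unit integral and radius $\ell$ in $\mathbb R^{3N}$. The result $y_\ell$ vanishes for $x_p<(3-\sqrt2)\ell$, and
\begin{equation}
\|f-y_\ell\|+\ell\|\nabla y_\ell\|+\ell^2\|\nabla^2y_\ell\|\le c\|f\|_\ell .
\label{eq:yl}
\end{equation}

Finally set $f_\ell=\eta(\ell|x|)\,y_\ell$, where $|x|^2=\sum_ix_i^2$ and $\eta$ falls smoothly from $1$ to $0$ on $[1,2]$. Then
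\begin{equation}
\|f-f_\ell\|+\ell\,\||x|f_\ell\|+\ell^2\||x|^2f_\ell\|\le c\big(\ell\,\||x|f\|+\|f-y_\ell\|\big).
\end{equation}
Each derivative of $\eta(\ell|x|)$ brings a factor $\ell$, and $\ell\|y_\ell\|\le c\|f\|_\ell$. Together with Eq.~(\ref{eq:yl}), this proves Eq.~(\ref{eq:fl}). Equation~(\ref{eq:La}) follows because $f_\ell$ vanishes for $x_p<\ell$.

For every $g$ we have $(\tilde H-g\hat K)f_\ell=\tilde Hf_\ell$. Hence $\|(U-1)f_\ell\|\le\ell^2\|\tilde Hf_\ell\|$, which gives Eq.~(\ref{eq:Lb}).

For Eq.~(\ref{eq:Lc}), let $U_\tau$ be the propagator up to an intermediate time, and write
\begin{equation}
\langle f,(U-1)f'\rangle=\langle f-f_\ell,(U-1)f'\rangle-i\int d\tau\,\Big[\langle\tilde Hf_\ell,U_\tau f'-f'_\ell\rangle+\langle\tilde Hf_\ell,f'_\ell\rangle\Big].
\end{equation}
The first two terms are bounded using Eqs.~(\ref{eq:Lb}) and (\ref{eq:fl}). The third is at most $\ell^2h[f_\ell]^{1/2}h[f'_\ell]^{1/2}$, and Eq.~(\ref{eq:fl}) applies again. \hfill$\square$

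\section{Derivation of the Uniform Bound}
\label{app:bound}

Theorem~1 is trivial for $|\kappa|>1$, so assume $|\kappa|\le1$. By linearity take $h[\psi_0]=1$. Then $h[\phi^0]=1$ and $K[\phi^0]\le c$ at all times. Put $\delta=\phi-\phi^0$ and
\begin{equation}
D(t)=\frac1{|\kappa|}\sup_{t'\le t}\|\delta\|^2,\qquad M(t)=\sup_{t'\le t}K[\delta],\qquad\rho=|\kappa|(1+|g|)\le2|\kappa|+\sigma .
\end{equation}
Since $g\,d\tau=\kappa\,dt/\lambda$, the equation of motion gives
\begin{equation}
\frac{d}{dt}\langle\phi^0,\phi\rangle=\frac{i\kappa}{\lambda}\big(K[\phi^0]+K(\phi^0,\delta)\big).
\label{eq:dS}
\end{equation}
The term $K[\phi^0]$ drops out of the real part. As $\|\delta\|^2=2\|\psi_0\|^2-2\,\mathrm{Re}\langle\phi^0,\phi\rangle$, we obtain
\begin{equation}
D(t)\le c\int_0^tM^{1/2}\,\frac{dt'}{\lambda}.
\label{eq:D}
\end{equation}

Because $|g|$ increases with time, integrating Eq.~(\ref{eq:sweep}) gives $h[\phi]\le1+2|g|\sup_{t'\le t}K[\phi]$. Therefore
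\begin{equation}
h[\delta]\le c\big(1+|g|+|g|M\big).
\label{eq:hdelta}
\end{equation}
Now apply Eq.~(\ref{eq:trace}) to $\delta$. It gives $M^2\le cD\rho(1+M)$, and so
\begin{equation}
M\le c\big(D\rho+\sqrt{D\rho}\big).
\label{eq:M}
\end{equation}

For $t\le a^2$ we have $\rho\le3$, so $M^{1/2}\le c(1+D)\rho^{1/4}$. Gronwall's inequality turns Eq.~(\ref{eq:D}) into $1+D\le e^{cJ}$, where
\begin{equation}
J(t)=\int_0^t\rho^{1/4}\frac{dt'}{\lambda}\le c\left(\sigma^{1/4}+|\kappa|^{1/4}\ln\frac2{|\kappa|}\right).
\label{eq:J}
\end{equation}
This is bounded independently of $\kappa$. Hence
\begin{equation}
D\le cJ,\qquad M\le c\sqrt\rho,\qquad h[\delta]\le c/|\kappa|\qquad(t\le a^2).
\label{eq:early}
\end{equation}

Take $\ell=|\kappa|$. At $t=a^2$, Eq.~(\ref{eq:early}) implies
\begin{equation}
\|\phi\|_\ell^2+\|\phi^0\|_\ell^2\le c|\kappa|.
\label{eq:handover}
\end{equation}
The remaining co-moving time is $\arctan\kappa^2\le\ell^2$. By Eq.~(\ref{eq:Lb}), neither $\phi$ nor $\phi^0$ moves by more than $c|\kappa|^{1/2}$ afterwards. Thus $D\le c$ for all $t$. Since the transformation (\ref{eq:lens}) is unitary, this is Theorem~1. \hfill$\square$

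Inserting $D\le c$ into Eqs.~(\ref{eq:M}) and (\ref{eq:hdelta}) also gives, for all $t$,
\begin{equation}
K[\delta]\le c(1+\sigma),\qquad h[\delta]\le c(1+\sigma)^2/|\kappa| .
\label{eq:global}
\end{equation}

\section{Properties of the Pair Function}
\label{app:pair}

Differentiating Eq.~(\ref{eq:Phi}) shows that $w=\Phi/\sqrt t$ solves $i\partial_tw=-\partial_r^2w$, and that $\partial_r\Phi=-\kappa(\Phi+e^{ir^2/4t})$. In the co-moving frame the sum in Eq.~(\ref{eq:thm2}) becomes
\begin{equation}
W=\sum_pA_p[\phi^0]\,\frac{b(x_p,\tau)}{x_p},\qquad b(x,\tau)=e^{-itx^2/4}\,\Phi(\lambda x,t).
\end{equation}
The two identities for $\Phi$ translate into
\begin{equation}
i\partial_\tau b=\Big(-\partial_x^2+\frac{x^2}4+\frac i{2t}\Big)b,\qquad b'(0)=-g\,[1+b(0)],\qquad b(0)=\Phi_0 .
\label{eq:b}
\end{equation}

To estimate $b$, put $k=\lambda x/2t$ and $\erfcx z=e^{z^2}\erfc z$. Then
\begin{equation}
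b=e^{ix^2/4t}F,\qquad F=\kappa\sqrt{i\pi t}\,\erfcx z,\qquad z=-\sqrt{it}\,(\kappa+ik).
\end{equation}
Here $|z|^2=\sigma+tk^2$ and $|e^{z^2}|=e^{-2\kappa kt}$. The real part of $z$ is negative only for $k<\kappa$.

In the right half plane, $\erfcx z=1/(\sqrt\pi z)+O(|z|^{-3})$ at large $|z|$, and its derivative is $O(|z|^{-2})$. In the left half plane we use $\erfcx z=2e^{z^2}-\erfcx(-z)$. These facts give
\begin{align}
|F|&\le c\sqrt\sigma\left[(1+|z|)^{-1}+\Theta(\kappa-k)\,e^{-2\kappa kt}\right],\nonumber\\
|\partial_kF|&\le c|\kappa|t\left[(1+|z|)^{-2}+\Theta(\kappa-k)\sqrt\sigma\,e^{-2\kappa kt}\right].
\label{eq:Fbounds}
\end{align}
In particular $|\Phi_0|^2\le c\sigma$. Squaring and integrating over $k>0$, with $dx\le2\,dk$, gives
\begin{equation}
\|b\|^2\le c|\kappa|\min(1,\sqrt\sigma),\qquad\int_0^\infty|\partial_kF|^2dk\le c(1+\sigma)^2/|\kappa| .
\label{eq:bnorm}
\end{equation}
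For $t\ge1$ and $x>2|\kappa|$, Eq.~(\ref{eq:Fbounds}) also gives
\begin{equation}
|b|\le c|\kappa|/x,\qquad|b'|\le c|\kappa|(1+x^{-2}).
\label{eq:btail}
\end{equation}
Finally, the same expansions show that, at fixed $a$ and uniformly for bounded $x$,
\begin{equation}
1+b-\frac{ik}{\kappa+ik}-2\Theta(\kappa)\sqrt{i\pi\sigma}\,e^{z^2}\longrightarrow0\qquad(t\to\infty).
\label{eq:blate}
\end{equation}

\section{Derivation of the Wave Function}
\label{app:wave}

By Theorem~1 and Eq.~(\ref{eq:bnorm}), the linear maps $\psi_0\mapsto|\kappa|^{-1/2}(\delta-W)$ are bounded from $\Sigma$ to $L^2$, uniformly in $\kappa$ and $t$. It is therefore enough to prove Eq.~(\ref{eq:thm2}) on a dense subspace. The map $\psi_0\mapsto\phi_*$ is an isometry of $\Sigma$ onto itself, so we may assume that \emph{the final resonant state $\phi_*$ is regular}. This step removes all configurations in which two pairs collide at once.

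Let $\chi$ and $A_p$ be the data of $\phi_*$ in Eq.~(\ref{eq:regular}). The $O(\cdot)$ constants below may depend on $\phi_*$.

For $t\le|a|$ we have $\sigma\le|\kappa|$. Equations~(\ref{eq:J}), (\ref{eq:early}) and (\ref{eq:bnorm}) then show that $\|\delta\|$ and $\|W\|$ are both $o(|\kappa|^{1/2})$.

For $t\ge|a|$ we use the approximate solution
\begin{equation}
\phi_{\rm app}=\phi_*+Y,\qquad Y=\sum_pA_p\,\frac{\chi(x_p)\,b(x_p,\tau)}{x_p}.
\end{equation}
Near the plane $x_p=0$ it equals $A_p(1+b)/x_p$. By Eq.~(\ref{eq:b}) it obeys the time-dependent boundary condition exactly. Its residual is
\begin{equation}
\big(i\partial_\tau-\tilde H+g\hat K\big)\phi_{\rm app}
=-\tilde H\phi_*+\sum_p\frac1{x_p}\Big[\chi b\Big(\frac i{2t}-\tilde H_X\Big)A_p+(2\chi'b'+\chi''b)A_p\Big],
\label{eq:residual}
\end{equation}
where $\tilde H_X$ is the non-interacting oscillator Hamiltonian of the coordinates $X_p$. By Eqs.~(\ref{eq:bnorm}) and (\ref{eq:btail}), the residual has norm $O(1)$, even as $g$ diverges.

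Since $\pi/2-\tau\le1/t$, we also have
\begin{equation}
\|\phi^0-\phi_*\|\le\|\tilde H\phi_*\|/t .
\label{eq:frozen}
\end{equation}
At $t=|a|$, therefore, $\|\phi-\phi_{\rm app}\|\le\|\delta\|+\|\phi^0-\phi_*\|+\|Y\|=o(|\kappa|^{1/2})$. The remaining co-moving time is at most $|\kappa|$. Duhamel's formula and unitarity give
\begin{equation}
\sup_{t\ge|a|}\|\phi-\phi_{\rm app}\|=o(|\kappa|^{1/2}).
\label{eq:app}
\end{equation}
By Eq.~(\ref{eq:frozen}), the same bound holds for $\delta-Y$.

It remains to compare $Y$ with $W$. Equations~(\ref{eq:trace}) and (\ref{eq:frozen}) give $K[\phi^0-\phi_*]=O(|\kappa|)$, and Eq.~(\ref{eq:btail}) gives $\|(1-\chi)b\|=O(|\kappa|)$. Hence $\|W-Y\|=O(|\kappa|)$, which proves Eq.~(\ref{eq:thm2}).

In the co-moving frame, Eq.~(\ref{eq:amp}) reads
\begin{equation}
\frac1{1+\sigma}\sum_p\big\|A_p[\delta]-\Phi_0A_p[\phi^0]\big\|^2=o(1).
\label{eq:ampco}
\end{equation}
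By Eq.~(\ref{eq:global}) the left side is at most $c\,h[\psi_0]$, so we may again take $\phi_*$ regular. For $t\le|a|$, both $K[\delta]$ and $\Phi_0$ are $o(1)$. For $t\ge|a|$, Eqs.~(\ref{eq:radial}) and (\ref{eq:bnorm}) give $h[Y]=O((1+\sigma)^2/|\kappa|)$. Together with Eq.~(\ref{eq:global}), this yields
\begin{equation}
K[\delta-Y]\le c\,\|\delta-Y\|\,h[\delta-Y]^{1/2}=o(1)(1+\sigma).
\end{equation}
Now $A_p[Y]=\Phi_0A_p[\phi_*]$ and $K[\phi^0-\phi_*]=O(|\kappa|)$. This proves Eq.~(\ref{eq:ampco}) and completes Theorem~2. \hfill$\square$

\section{Overlap and Pair Counts}
\label{app:obs}

\subsection{Overlap for $t\le a^2$}

We integrate Eq.~(\ref{eq:dS}). Its first term gives the integral of $C_\infty$ in Eq.~(\ref{eq:S}). For the second term, fix a small $\sigma_0>0$. By Eqs.~(\ref{eq:J}) and (\ref{eq:early}), the times with $\sigma\le\sigma_0$ contribute at most $c|\kappa|\,h[\psi_0]\,[\sigma_0^{1/4}+o(1)]$. In that range $|Z|\le c\sqrt{\sigma_0}$.

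For $\sigma_0\le\sigma\le1$, Eq.~(\ref{eq:ampco}) gives $K(\phi^0,\delta)=\Phi_0K[\phi_*]+o(1)$, and $dt/\lambda=[1+o(1)]\,d\sigma/\sigma$. Letting first $\kappa\to0$ and then $\sigma_0\to0$ proves Eq.~(\ref{eq:S}) for $t\le a^2$.

\subsection{Overlap for $t\ge a^2$}

We must show that
\begin{equation}
S(t)-S(a^2)-i\kappa K[\phi_*]\,[Z(\sigma)-Z(1)]=o(|\kappa|).
\label{eq:Slate}
\end{equation}
Let $f$ and $f'$ be the values of $\phi^0$ and $\phi$ at $t=a^2$, and let $U^0$ and $U$ be their propagators from then on. We have
\begin{equation}
S(t)-S(a^2)=\langle(U^0-1)f,(U-1)f'\rangle+\langle f,(U-1)f'\rangle+\langle(U^0-1)f,f'\rangle .
\end{equation}
By the Lemma and Eq.~(\ref{eq:handover}), each term is at most $c|\kappa|\,h[\psi_0]$. The function $Z$ is bounded, as shown below. The left side of Eq.~(\ref{eq:Slate}), divided by $|\kappa|$, is thus a uniformly bounded quadratic form on $\Sigma$. We may therefore take $\phi_*$ regular.

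The remaining co-moving time is at most $\kappa^2$. Hence $\phi^0=\phi_*+O(\kappa^2)$ and $\phi=\phi_{\rm app}+Ue+O(\kappa^2)$, where $e$ is the value of $\phi-\phi_{\rm app}$ at $t=a^2$. By Eqs.~(\ref{eq:Lb}) and (\ref{eq:app}),
\begin{equation}
|\langle\phi_*,(U-1)e\rangle|\le\|(U-1)\phi_*\|\,\|e\|=o(|\kappa|).
\end{equation}
Only the change of $\langle\phi_*,\phi_{\rm app}\rangle$ is left. Equation~(\ref{eq:residual}) gives
\begin{equation}
\frac{d}{d\tau}\langle\phi_*,\phi_{\rm app}\rangle=igK[\phi_*]\,(1+\Phi_0)+O(1).
\end{equation}
We integrate this using $g\,d\tau=\kappa\,dt/\lambda$ and $|1/\lambda-1/t|\le t^{-3}$. The result is Eq.~(\ref{eq:Slate}).

To evaluate $Z$, change variables to obtain
\begin{equation}
\int_0^\sigma\Phi_0(s)\frac{ds}{s}=\pm2\sqrt\pi\int_0^{\sqrt{i\sigma}}\erfcx(\mp z)\,dz .
\end{equation}
The integral representation of $\erfcx$ gives, for $\xi=\sqrt{i\sigma}$ and large $\sigma$,
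\begin{equation}
\sqrt\pi\int_0^\xi\erfcx z\,dz=\int_0^\infty e^{-s^2}\big(1-e^{-2\xi s}\big)\frac{ds}{s}=\ln2\xi+\frac\gamma2+O(1/\sigma).
\end{equation}
For $a<0$ this yields $Z(\infty)=-\ln4-\gamma-i\pi/2$. For $a>0$ the reflection formula adds $4\sqrt\pi\int_0^\xi e^{z^2}dz$, a Fresnel integral that tends to $2\pi i$. This proves Eq.~(\ref{eq:Zinf}). Being continuous with a finite limit, $Z$ is bounded.

\subsection{Pair Counts}

In the co-moving frame $P(L,t)=\sum_p\|\Theta(L/\lambda-x_p)\phi\|^2$, so $P^{1/2}$ is a seminorm of $\psi_0$. Apply Theorem~1 to $\delta$, and Eq.~(\ref{eq:La}) with $\ell=L/\lambda$ to $\phi^0$. For every fixed $L$ this gives
\begin{equation}
\limsup_{t\to\infty}P(L,t)\le c|\kappa|\,h[\psi_0].
\end{equation}
For $L=2kt$ with $2k\le1$, the same bound holds with $|\kappa|+k$ in place of $|\kappa|$. It is therefore enough, once more, to treat regular $\phi_*$.

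In a thin enough layer around $x_p=0$ we have $\phi_{\rm app}=A_p(1+b)/x_p$. Equation~(\ref{eq:app}) then gives
\begin{equation}
P(L,t)^{1/2}=\left[\frac{\mathcal C}{4\pi}\int_0^{L/\lambda}|1+b|^2dx\right]^{1/2}+o(|\kappa|^{1/2}).
\end{equation}
Now insert Eq.~(\ref{eq:blate}). The bound-state term has squared modulus $4\pi\sigma\,\Theta(\kappa)e^{-2\kappa\lambda x}$. The integral of its modulus vanishes as $t\to\infty$, so the cross term drops out.

For fixed $L$, the integral of $|1+b|^2$ tends to $2\pi\kappa\,\Theta(\kappa)(1-e^{-2\kappa L})$. For $L=2kt$, it tends to
\begin{equation}
2\pi\kappa\,\Theta(\kappa)+2\int_0^k\frac{q^2}{q^2+\kappa^2}\,dq .
\end{equation}
Multiplying by $\mathcal C/4\pi$ gives Eqs.~(\ref{eq:Nd}) and (\ref{eq:hole}).

\end{document}
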